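# The minimum surplus of hypergraph cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon, Fox, Kwan and Sudakov conjectured that every $k$-uniform hypergraph with $m$ edges has an $r$-cut that beats the random cut by $\Omega(m^{2/3})$, provided $k\ge4$ or $r\ge3$. We decide every case of this conjecture. It is true unless $(k,r)$ is $(3,3)$ or $(4,3)$. In these two cases it is false, and the correct order is $m^{2/3}(\log m)^{-1/3+o(1)}$. The lower bounds adapt the random-then-greedy method of Barak et al. for beating the random assignment.

## 1. Introduction

Fix $2\le r\le k$. An *$r$-cut* of a $k$-uniform hypergraph ($k$-graph) $\mathcal H$ is a colouring of its vertices with $r$ colours. Its *size* is the number of edges that receive all $r$ colours. Its *surplus* is its size minus the expected size of a uniformly random $r$-cut. Let $\operatorname{sp}_r(\mathcal H)$ be the largest surplus of an $r$-cut. Let $s_{k,r}(m)$ be the minimum of $\operatorname{sp}_r(\mathcal H)$ over simple $k$-graphs with $m$ edges.

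### Previous results

For $(k,r)=(2,2)$ and $(3,2)$ we have $s_{k,r}(m)=\Theta(\sqrt m)$, by Edwards' theorem [6] and by [4]. For all other pairs, Conlon, Fox, Kwan and Sudakov [4] proved
$$\Omega(m^{5/9})\le s_{k,r}(m)\le O(m^{2/3}),$$
and they conjectured that the upper bound is tight.

Räty and Tomon [10] improved the lower bound to $\Omega(m^{3/5}/\log^2m)$ when $r\in\{k-1,k\}$. Janzer and Portier [7] proved the bound $\Omega(m^{2/3-\varepsilon})$ when $k$ is sufficiently large in terms of $\varepsilon$, and the sharp bound $\Omega(m^{3/4})$ for linear hypergraphs. These results do not determine the exponent of $s_{k,r}(m)$ for any pair covered by the conjecture.

### New results

**Theorem 1.** Let $k\ge4$ and $(k,r)\ne(4,3)$. Every $k$-graph with $m\ge1$ edges and maximum degree $\Delta$ satisfies
$$\operatorname{sp}_r(\mathcal H)\ge c_k\max\{m^{2/3},\,m/\sqrt\Delta\}.$$
In particular, $s_{k,r}(m)=\Theta(m^{2/3})$.

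**Theorem 2.** For $k\in\{3,4\}$ and all large $m$,
$$\frac{c\,m^{2/3}}{(\log m)^{1/3}\log\log m}\le s_{k,3}(m)\le C\,m^{2/3}\Big(\frac{\log\log m}{\log m}\Big)^{1/3}.$$

The lower bounds also hold for multi-hypergraphs. We do not determine the power of $\log\log m$ in Theorem 2.

### Method

Barak et al. [2] beat the random assignment for bounded-degree Max-$k$XOR, for odd $k$, building on [5, 8]. They decouple the variables, fix some at random, and choose the others greedily. The gain comes from the fluctuations created by the random part.

For cuts, this faces an obstacle. The objective has a large quadratic part, and correlations between greedy choices can lose more there than they gain. We deal with it by splitting the top-degree part along the eigenspaces of the covariance matrix of the greedy choices. At each eigenvalue scale $K$, we make the random variables as strongly correlated as the greedy ones. The gain then grows faster in $K$ than the loss if the objective has degree at least four. In degree three they grow at the same rate, and we lose a power of the number of scales. The degree is three exactly for $(3,3)$ and $(4,3)$. A multiscale construction shows that the loss really occurs in these cases.

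### Notation and quoted tools

We write $a\lesssim b$ for $a\le Cb$. Constants depend only on $k$, or on the degree $\ell$ below. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{2j}$ denote the operator, Frobenius and Schatten norms. The entrywise inner product and product are $\langle\cdot,\cdot\rangle$ and $\circ$. Besides Bernstein's inequality, we use three standard results.

* **Gaussian Poincaré inequality.** For a Gaussian vector $g$ and smooth $\phi$, $\operatorname{Var}\phi(g)\le\|\operatorname{Cov}g\|\,\mathbb E|\nabla\phi(g)|^2$.
* **Noncommutative Khintchine inequality** [3, 9]. For fixed real matrices $B_a$, independent standard Gaussians $\gamma_a$, and an integer $j\ge1$,
$$\mathbb E\Big\|\sum_a\gamma_aB_a\Big\|_{2j}^{2j}\le(Cj)^j\Big(\operatorname{tr}\big(\textstyle\sum_aB_aB_a^\top\big)^j+\operatorname{tr}\big(\sum_aB_a^\top B_a\big)^j\Big).$$
* **Norms of random matrices** [1, §3.4]. If an $N\times N$ matrix $R$ has independent centred entries with variance at most $v$ and modulus at most $B$, then for $t\ge0$,
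$$\Pr(\|R\|>C\sqrt{Nv}+t)\le CNe^{-ct^2/B^2}.$$
The complex case follows by taking real and imaginary parts.

## 2. A one-sided inequality for polynomials

Let $\ell\ge3$. Let $f(x)=\sum_I\hat f(I)x^I$ be a real multilinear polynomial of degree at most $\ell$ in $n$ variables. By adding unused variables, assume $n\ge16$. Suppose that
$$f(0)=0,\qquad f\le S\ \text{ on }[-1,1]^n.$$
No lower bound on $f$ is assumed.

Let $H(z)$ be the Hessian of $f$ at $z$; its diagonal is zero. Let $T$ be the symmetric tensor of $\ell$-th derivatives of $f$, and let $T_u$ be its slice with first index $u$. Define
$$G_{uv}=\langle T_u,T_v\rangle,\qquad \mu=\|T\|_F^2=\operatorname{tr}G,\qquad W_{uv}=\sum_{I\supseteq\{u,v\}}|\hat f(I)|\quad(u\ne v),$$
and put $W_{uu}=0$.

**Theorem 3.** If $G_{vv}\le1$ and $W_{uv}\le w\le1$ for all $u,v$, then
$$\mu\le\Lambda\,(S+w\mu).$$
Here $\Lambda\ge1$ is a constant if $\ell\ge4$, and $\Lambda=C(\log n)^{1/2}(\log\log n)^{3/2}$ if $\ell=3$.

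This section proves three lemmas, and Section 3 combines them.

### Rounding

The first lemma is a variant of the hypergraph rounding bound of Janzer and Portier [7]. It needs no assumption on $G$ or $W$.

**Lemma 4.** Let $z\in[-\frac12,\frac12]^n$, and let $\Gamma\succeq0$ have diagonal entries at most $1$. Then
$$\langle H(z),\Gamma\rangle\lesssim S-f(z)+\langle W,\Gamma\circ\Gamma\rangle.\tag{1}$$

*Proof.* Let $g$ be a centred Gaussian vector with unit variances and off-diagonal covariances $\Gamma_{uv}$. For $1\le|J|\le\ell$,
$$\mathbb E\prod_{v\in J}\sin g_v=(2i)^{-|J|}\sum_{\epsilon\in\{\pm1\}^J}\Big(\prod_{v\in J}\epsilon_v\Big)\exp\Big(-\frac{|J|}2-\sum_{u<v}\epsilon_u\epsilon_v\Gamma_{uv}\Big).$$
Write $\Gamma_J=\max_{u\ne v\in J}|\Gamma_{uv}|$, which is $0$ for a singleton. Expanding the exponential to first order gives
$$\mathbb E\prod_{v\in J}\sin g_v=\begin{cases}e^{-1}\Gamma_{uv}+O(\Gamma_J^2)&\text{if }J=\{u,v\},\\O(\Gamma_J^2)&\text{if }|J|\ne2.\end{cases}\tag{2}$$
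Now expand $f$ about $z$, using $|\partial_Jf(z)|\le\sum_{I\supseteq J}|\hat f(I)|$:
$$S\ge\mathbb Ef(z+\tfrac12\sin g)=f(z)+\tfrac1{8e}\langle H(z),\Gamma\rangle+O(\langle W,\Gamma\circ\Gamma\rangle).\qquad\square$$

From here to the end of Section 3, assume the hypotheses of Theorem 3. If $\|X\|\le t$, then (1) with $\Gamma=\frac12I\pm\frac1{4t}(X+X^\top)$ gives
$$|\langle H(z),X\rangle|\lesssim t\,(S-f(z))+w\|X\|_F^2/t.\tag{3}$$
This plays the role of the energy bound in [10]. If all rows of $U$ and $V$ have norm at most $1$, then (1) with $\Gamma=\frac14(U+V)(U+V)^\top$ gives
$$2\langle H(z),UV^\top\rangle\le-\langle H(z),UU^\top+VV^\top\rangle+C\big(S-f(z)+w\|U\|_4^4+w\|V\|_4^4\big).\tag{4}$$

### The random step

Put $p=\ell-2$. Let $P$ be an orthogonal projection and let $\sigma>0$. Suppose that $\Gamma=\sigma^2P$ has diagonal entries at most $1$.

Take independent standard Gaussian vectors $\gamma^1,\dots,\gamma^p$. Obtain $g^i$ from $\sigma P\gamma^i$ by adding independent centred Gaussian noise to each coordinate, so that all variances equal $1$. Set
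$$z^i=\frac{\sin g^i}{2p},\qquad z=\sum_{i=1}^pz^i\in[-\tfrac12,\tfrac12]^n,\qquad Y=T(\cdot,\cdot,z^1,\dots,z^p).$$

**Lemma 5.**

(a) $|\mathbb Ef(z)|\lesssim|\langle H(0),\Gamma\rangle|+w\|\Gamma\|_F^2$.

(b) $\|\mathbb EH(z)-H(0)\|_F\lesssim\|\Gamma\|_F$.

(c) $\mathbb E\|Y\|_F^2\lesssim(1+\sigma^2)^p\mu$.

(d) If $\ell=4$, then $\mathbb E\|T(\cdot,\cdot,z,z)\|_F^2\lesssim\|\Gamma\|_F^2+(1+\sigma^2)^2\mu$.

*Proof.* Expand $\prod_{v\in J}z_v$ in terms of the independent vectors $z^i$. This shows that its expectation satisfies (2), with another constant in place of $e^{-1}$. Part (a) follows. Also, for symmetric $X$, Cauchy–Schwarz gives
$$|\langle\mathbb EH(z)-H(0),X\rangle|\lesssim\sum_I|\hat f(I)|\,\Gamma_IX_I\lesssim w\|\Gamma\|_F\|X\|_F,$$
which proves (b).

We have $\|\operatorname{Cov}g^i\|\le1+\sigma^2$. By the Poincaré inequality, $\|\operatorname{Cov}z^i\|\le1+\sigma^2$ too. Since the $z^i$ are independent and centred, (c) follows.

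For (d), the mean of $T(\cdot,\cdot,z,z)$ is $2(\mathbb EH(z)-H(0))$, which is controlled by (b). By the Poincaré inequality, the variances of its entries sum to at most
$$C(1+\sigma^2)\,\mathbb E\|T(\cdot,\cdot,\cdot,z)\|_F^2\lesssim(1+\sigma^2)^2\mu.\qquad\square$$

### The greedy step

Keep $P$, $\sigma$ and $z$ as above. Let $K\ge1$. Let $Q,Q'$ be spectral projections of $G$ involving only eigenvalues below $2K$. Put
$$T'=(Q\otimes Q'\otimes P^{\otimes p})T,\qquad\mu'=\|T'\|_F^2.$$
For $0<\delta\le\frac12$, put $\tau=C_1(\log(1/\delta))^{p/2}\ge1$, where $C_1$ is a large constant.

**Lemma 6.** Let $\mathcal E\subseteq\mathbb R^n$ be a subspace of dimension at most $\delta^2\mu/(\tau^2K)$. There is a matrix $M=M(\gamma^1,\dots,\gamma^p)$, odd in each argument, such that:

* every row of $M$ has norm at most $\tau$, and $\|M\|\le\tau\sqrt K$;
* $MQ'=M$, and the columns of $M$ are orthogonal to $\mathcal E$;
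* $\mathbb E\|M\|_F^2\le\mu'$, and
$$\mathbb E\langle H(z),M\rangle\ge c\,\sigma^p\mu'-C\delta(1+\sigma^2)^{p/2}\mu.\tag{5}$$

*Proof.* Start with $M_0=T'(\cdot,\cdot,\gamma^1,\dots,\gamma^p)$. Then $\mathbb E\|M_0\|_F^2=\mu'$.

*Moments.* Consider any flattening of $T'$ into a matrix, with the first index on the row side and the second on the column side. If one of these two indices is alone on its side, the operator norm is at most $\sqrt{2K}$, by the choice of $Q$ and $Q'$. Otherwise each side has at least two indices. The corresponding flattening of $T$ then has absolute row and column sums $O(w)$, so its norm is $O(1)$. Applying projections cannot increase this norm.

Every flattening of $T'$ has squared Frobenius norm $\mu'$. Applying the Khintchine inequality to $\gamma^1,\dots,\gamma^p$ in turn produces exactly the flattenings just considered. Hence
$$\mathbb E\|M_0\|_{2j}^{2j}\le(Cj)^{pj}K^{j-1}\mu'.$$

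Let $\rho_u=\|T'_u\|_F^2$. Then $\rho_u\le(QGQ)_{uu}\le G_{uu}\le1$ and $\sum_u\rho_u=\mu'$. The same inequality, applied to one row at a time, gives
$$\sum_u\mathbb E|\operatorname{row}_uM_0|^{2j}\le(Cj)^{pj}\sum_u\rho_u^j\le(Cj)^{pj}\mu'.$$

*Truncation.* Let $D$ be the diagonal projection that deletes the rows of $M_0$ of norm above $\tau$. Let $\Pi$ be the spectral projection of $M_0^\top M_0$ onto $[0,\tau^2K]$. Put $M_1=DM_0\Pi$. With $j=1+\lceil\log(1/\delta)\rceil$ and $C_1$ large, the moment bounds give
$$\mathbb E\|M_0-M_1\|_F^2\le\tau^{2-2j}(Cj)^{pj}\mu'\le\delta^2\mu.$$

Let $\Pi'$ be the orthogonal projection onto $M_1^\top\mathcal E$, and put $M=M_1(I-\Pi')$. Then
$$\|M_1-M\|_F^2\le\tau^2K\dim\mathcal E\le\delta^2\mu.$$
The projections $D,\Pi,\Pi'$ are unchanged when $M_0$ changes sign, so $M$ is odd in each argument. The rows of $M$ lie in the row space of $M_0$, so $MQ'=M$. The norm bounds and the orthogonality to $\mathcal E$ hold by construction.

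*Gain.* The part of $H(z)$ that is odd in every $z^i$ is $Y$. Averaging over sign changes of the pairs $(\gamma^i,g^i)$ therefore gives $\mathbb E\langle H(z),M\rangle=\mathbb E\langle Y,M\rangle$.

Gaussian integration by parts gives $\mathbb E\,z^i(\gamma^i)^\top=c_0\sigma P$, where $c_0=e^{-1/2}/(2p)$. Hence
$$\mathbb E\langle Y,M_0\rangle=(c_0\sigma)^p\langle T,T'\rangle=(c_0\sigma)^p\mu'.$$
Finally, bound $\mathbb E\langle Y,M_0-M\rangle$ by Cauchy–Schwarz and Lemma 5(c). This proves (5). $\square$

We take $\mathcal E=0$ unless stated otherwise.

## 3. Proof of Theorem 3

Put $S'=S+w\mu$ and $A=-H(0)$. We may assume $S'<\mu$. By (3),
$$|\langle A,X\rangle|\lesssim S'\quad\text{for every orthogonal projection }X\text{ of rank at most }\mu.\tag{6}$$

For $K=1,2,4,\dots$, let $P_K$ be the spectral projection of $G$ onto $[K,\infty)$. Put $Q_K=I-P_K$ and $R_K=P_K-P_{2K}$. Since $KP_K\preceq G$, the diagonal entries of $KP_K$ are at most $1$, and $\operatorname{rank}P_K\le\mu/K$. Define
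$$\nu_K=\|(Q_K\otimes Q_K\otimes I^{\otimes p})T\|_F^2,\qquad\mu_K=\|(Q_{2K}\otimes R_K\otimes P_K^{\otimes p})T\|_F^2.$$
The $R_K$ are mutually orthogonal, so $\sum_K\mu_K\le\mu$.

Write the symmetric tensor $T$ in an eigenbasis of $G$, and classify each index tuple by its second smallest eigenvalue. For every power of two $K_0\ge1$, this gives
$$\mu\le\ell!\Big(\nu_{K_0}+\sum_{K\ge K_0}\mu_K\Big).\tag{7}$$

**The low part.** Apply Lemma 6 with $Q=Q'=Q_K$, $P=I$ and $\sigma=1$. The coordinates of $z$ are now independent and centred, so $\mathbb Ef(z)=0$. Use (5), and (3) with $X=M$ and $t=\tau\sqrt K$. We obtain
$$\nu_K\lesssim\delta\mu+\tau\sqrt K\,S'.\tag{8}$$

**One high scale.** To bound $\mu_K$, apply Lemma 6 with $Q=Q_{2K}$, $Q'=R_K$, $P=P_K$ and some $\sigma^2\le K$. By Lemma 5(a) and (6),
$$\mathbb E(S-f(z))\lesssim S+\sigma^2S'.\tag{9}$$
For $0<b\le1$, set
$$U=bM/\tau,\qquad V=\sqrt K\,R_K.$$
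Both matrices have rows of norm at most $1$, and $UV^\top=b\sqrt K\,M/\tau$. Also $\mathbb E\|U\|_4^4\le b^4K\mu_K$ and $\|V\|_4^4\le K\operatorname{tr}(GR_K)$. Taking expectations in (4) gives
$$\frac{2b\sqrt K}{\tau}\,\mathbb E\langle H(z),M\rangle\le-\mathbb E\langle H(z),UU^\top+KR_K\rangle+C\big(S+\sigma^2S'+wK\mu_K+wK\operatorname{tr}(GR_K)\big).\tag{10}$$

### Degree at least four

Take $\sigma^2=K$ and $\delta=1/(2K)$. The last term of (10) is $O(K\mu)$. By (6) and Lemma 5(b),
$$|\mathbb E\langle H(z),KR_K\rangle|\lesssim KS'+\|KP_K\|_F\|KR_K\|_F\lesssim K\mu.$$
We now choose $b$ so that also $|\mathbb E\langle H(z),UU^\top\rangle|\lesssim K\mu$.

* If $\ell\ge5$, take $b=K^{-1/2}$. Then $\|UU^\top\|\le1$, and the bound follows from (3) and (9).
* If $\ell=4$, take $b=K^{-1/4}$. Then $\|UU^\top\|\le\sqrt K$ and $\mathbb E\|UU^\top\|_F^2\le\mu$. The constant part of $H(z)$ contributes $O(\sqrt K\mu)$, by (3). The linear part contributes zero, because $UU^\top$ is unchanged when all the Gaussian variables change sign. The quadratic part contributes $O(K\mu)$, by Cauchy–Schwarz and Lemma 5(d).

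In both cases $bK^{(p+1)/2}\ge K^{5/4}$. Thus (5) and (10) yield
$$\mu_K\lesssim(\delta+\tau K^{-1/4})\mu\lesssim K^{-1/4}(\log2K)^{p/2}\mu.$$
This is summable over powers of two. Choose a constant $K_0$ such that $\ell!\sum_{K\ge K_0}\mu_K\le\mu/3$. Then (8), with a small constant $\delta$, gives $\ell!\,\nu_{K_0}\le\mu/3+O(S')$. By (7), $\mu\lesssim S'$.

### Degree three

Let $L=L_0+\lceil\log_2n\rceil$, where $L_0$ is a large constant. Since $\|G\|\le n$, at most $L$ scales have $R_K\ne0$, and we consider only these. Take
$$b=1,\qquad\sigma^2=K/L,\qquad\delta=L^{-2},$$
so that $\tau=O(\sqrt{\log L})$. By sign symmetry, the linear part of $H(z)$ contributes nothing to the right side of (10). The first term there is therefore $\mathbb E\langle A,UU^\top\rangle+K\langle A,R_K\rangle$.

Let $a_1\ge a_2\ge\cdots$ be the eigenvalues of $A$. Applying (3) to the projection onto the first $i$ eigenvectors gives $a_i\lesssim S/i+w$. In particular, $a_i\lesssim KS'/\mu$ for $i>\mu/K$.

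In Lemma 6, let $\mathcal E$ be spanned by the eigenvectors with $i\le\delta^2\mu/(\tau^2K)$. The columns of $U$ are orthogonal to $\mathcal E$, and $\|UU^\top\|\le K$. Hence
$$\mathbb E\langle A,UU^\top\rangle\lesssim K\beta_K+\frac{KS'\mu_K}{\mu},\qquad\text{where }\ \beta_K=\sum_{\delta^2\mu/(\tau^2K)<i\le\mu/K}\max(a_i,0).$$
Substitute this and (5) into (10), and divide by $K$. Since $w\le S'/\mu$,
$$\frac{\mu_K}{\tau\sqrt L}\lesssim\delta\mu+\beta_K+\frac{S'\mu_K}{\mu}+|\langle A,R_K\rangle|+\frac SK+\frac{S'}L+w\operatorname{tr}(GR_K).$$

Now sum over $K$. Each index $i\le\mu$ occurs in $O(\log L)$ of the sums $\beta_K$, so (6) gives $\sum_K\beta_K\lesssim S'\log L$. Grouping the $R_K$ by the sign of $\langle A,R_K\rangle$ and using (6) gives $\sum_K|\langle A,R_K\rangle|\lesssim S'$. The term $\delta\mu$ sums to at most $\mu/L$. Each remaining term sums to $O(S')$.

Combining this with (7) and (8) for $K_0=1$, we get
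$$\mu\lesssim\tau L^{-1/2}\mu+\tau\sqrt L\,(\log L)\,S'.$$
If $L_0$ is large, the first term can be absorbed into the left side. This proves Theorem 3. $\square$

## 4. The lower bounds in Theorems 1 and 2

Let $\mathcal H$ have $m\ge1$ edges and no isolated vertices, so that it has at most $km$ vertices. Put $S=\operatorname{sp}_r(\mathcal H)$. Let $d(I)$ be the number of edges containing the vertex set $I$.

### The cut polynomial

Fix nonzero reals $h_1,\dots,h_r\in[-1/r,1/r]$ with sum zero. Given $x\in[-1,1]^n$, colour the vertices independently, giving $v$ colour $i$ with probability $1/r+x_vh_i$. The expected surplus is
$$f(x)=\sum_{I\ne\emptyset}\alpha_{|I|}\,d(I)\,x^I,\qquad\alpha_j=r^{j-k}\sum_{\pi:[k]\to[r]\text{ onto}}h_{\pi(1)}\cdots h_{\pi(j)}.$$
Thus $f(0)=0$ and $f\le S$ on the cube.

**Lemma 7.** We have $\alpha_2<0$. The degree $\ell$ of $f$ is $k$ if $k-r$ is even, and $k-1$ otherwise.

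*Proof.* Let $p_=$ and $p_{\ne}$ be the probabilities that a uniform map $[k]\to[r]$ is onto, given that its first two values are equal or distinct, respectively. These are the probabilities that the other $k-2$ values cover $\{2,\dots,r\}$ and $\{3,\dots,r\}$. So $p_=<p_{\ne}$, and $\alpha_2=(p_=-p_{\ne})\sum_ih_i^2<0$.

By the exponential generating function for surjections, $\alpha_j/(j!(k-j)!)$ is the coefficient of $s^{k-j}t^j$ in
$$\prod_{i=1}^r(e^{s/r+th_i}-1)=e^{s/2}\prod_{i=1}^r2\sinh\frac{s/r+th_i}{2}.$$
The product of hyperbolic sines has only terms of total degree congruent to $r$ modulo $2$. For $j\ge r$ of this parity, its coefficient of $t^j$ is $\prod_ih_i$ times a positive number. If $k-r$ is even, this shows $\alpha_k\ne0$. If $k-r$ is odd, then $\alpha_k=0$, and the coefficient of $st^{k-1}$ is half the nonzero coefficient of $t^{k-1}$. $\square$

So $\ell\ge4$ in Theorem 1, and $\ell=3$ in Theorem 2.

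### Removing exceptional vertices

The next lemma is a version of the cleaning arguments in [4, 7].

**Lemma 8.** (a) For every family $\mathcal M$ of disjoint pairs, $\sum_{I\in\mathcal M}d(I)\lesssim S$. In particular, $S>0$.

(b) There is a constant $c_1>0$ such that every set of at most $c_1m/S$ vertices meets at most $m/2$ edges.

*Proof.* Let $B_{uv}=d(\{u,v\})$ for $u\ne v$, with zero diagonal. Then $H(0)=\alpha_2B$ and $W_{uv}\lesssim B_{uv}$. So (1) gives
$$-\langle B,\Gamma\rangle\lesssim S+\langle B,\Gamma\circ\Gamma\rangle.\tag{11}$$
Let $X$ be symmetric, with entries in $[0,1]$ and $\|X\|\le1$. Taking $\Gamma=I-\varepsilon X$ for a small constant $\varepsilon$ gives $\langle B,X\rangle\lesssim S$. The adjacency matrix of $\mathcal M$ is such an $X$, which proves (a).

For (b), write $B(J,J')=\mathbf 1_J^\top B\mathbf 1_{J'}$ and let $J\ne\emptyset$. The choice $X=\mathbf 1_J\mathbf 1_J^\top/|J|$ gives $B(J,J)\lesssim|J|S$. Next apply (11) to $\Gamma=xx^\top$, where $x=\mathbf 1_J-\varepsilon\mathbf 1_{J^c}$ and $0<\varepsilon<1$. This gives
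$$\varepsilon B(J,J^c)\lesssim|J|S+\varepsilon^2m.$$
The number of edges meeting $J$ is at most $B(J,J)+B(J,J^c)\lesssim|J|S/\varepsilon+\varepsilon m$. Choose $\varepsilon$ small, and then $c_1$. $\square$

**Lemma 9.** Let $N\ge1$ be an integer such that every set of at most $3N$ vertices meets at most $m/2$ edges. Then $Nm\lesssim\Lambda^2S^2$.

*Proof.* To *delete* a vertex means to set its variable to zero. This preserves $f(0)=0$ and $f\le S$.

Take a maximal family of disjoint pairs $I$ with $d(I)>CS/N$. For large $C$, Lemma 8(a) shows that it has at most $N$ pairs. Delete their vertices. Now all $W_{uv}\le\lambda_0$, where $\lambda_0=C'S/N$.

Consider any polynomial obtained by further deletions, and let $\eta=\max_vG_{vv}$ for it. Divide it by $\max\{2\Lambda\lambda_0,\sqrt\eta\}$ and apply Theorem 3 with $w=1/(2\Lambda)$. For the unscaled polynomial, this gives
$$\mu\le2\Lambda S\max\{2\Lambda\lambda_0,\sqrt\eta\}.\tag{12}$$

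Delete $N$ more vertices, each time choosing one with the largest current $G_{vv}$. Let $\mu^{(0)}\ge\dots\ge\mu^{(N)}$ be the successive values of $\mu$. Each deletion lowers $\mu$ by at least the current $\eta$. At least $m/2$ edges avoid all deleted vertices, and $d(I)^2\ge d(I)$. Hence $\mu^{(N)}\gtrsim m$.

If $\sqrt\eta\le2\Lambda\lambda_0$ at some step, then (12) gives $m\lesssim\Lambda^2S^2/N$, as required. Otherwise (12) gives
$$\mu^{(i)}-\mu^{(i+1)}\ge\big(\mu^{(i)}/(2\Lambda S)\big)^2$$
at every step. Then $1/\mu^{(i+1)}-1/\mu^{(i)}\ge(2\Lambda S)^{-2}$, so again $m\lesssim\mu^{(N)}\le4\Lambda^2S^2/N$. $\square$

Take $N=\lfloor c_1m/(3S)\rfloor$. If $N=0$, then $S\gtrsim m$. Otherwise Lemmas 8 and 9 give $m^2\lesssim\Lambda^2S^3$. In both cases,
$$S\gtrsim(m/\Lambda)^{2/3}.$$
This is the bound $\Omega(m^{2/3})$ of Theorem 1 when $\ell\ge4$, and the lower bound of Theorem 2 when $\ell=3$.

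For the degree bound in Theorem 1, apply Lemma 9 with $N=\lfloor m/(6\Delta)\rfloor$. If this $N$ is zero, then $m/\sqrt\Delta\le\sqrt{6m}$, and the bound already proved suffices. $\square$

## 5. The counterexamples

Surplus is subadditive under disjoint unions. For the upper bounds in Theorems 1 and 2, it is therefore enough to give examples whose edge counts tend to infinity with bounded consecutive ratios. A general $m$ is decomposed greedily into such counts, and the remainders decrease geometrically. For Theorem 1, the random $k$-graphs of [4] are such examples.

For Theorem 2, fix $k\in\{3,4\}$. Notation in this section is independent of the previous sections. Let $n$ be a large power of two. Let $L$ be the largest power of two with $L\le\frac14\log_2n$. Let $q$ be the largest power of two with $q\le L/\log_2L$.

**Proposition 10.** There is a simple $k$-graph on $n$ vertices with $m=\Theta(n^3/q)$ edges and $\operatorname{sp}_3=O(n^2/q)$.

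This completes the proof of Theorem 2, because $n^2/q=\Theta(m^{2/3}q^{-1/3})$ and $q=\Theta(\log m/\log\log m)$.

### 5.1 A formula for the surplus

Represent the three colours by the cube roots of unity, and define
$$F(x,y,z)=2\operatorname{Re}(xyz)-\operatorname{Re}(x\bar y+y\bar z+z\bar x).$$
Checking the three colour patterns shows that $\frac29(1+F(x,y,z))$ is the indicator that $x,y,z$ are distinct. A 4-set that receives all three colours contains exactly two such triples, and any other 4-set contains none.

Let $\Phi_3=F$, and let $\Phi_4$ be the sum of $F$ over the four triples of its arguments. The surplus of a colouring $x$ is then
$$\tfrac29\sum_e\Phi_3(x_e)\quad(k=3),\qquad\tfrac19\sum_e\Phi_4(x_e)\quad(k=4).$$
Both functions are symmetric and real-affine in each argument.

We will build *main edges* whose cubic fluctuation is large only if the colouring is unbalanced on certain cells. We then add a smaller number of edges that penalise this imbalance.

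### 5.2 Good triples and main edges

The vertex set is $\mathcal B\times\mathbb F_q^4$, where $\mathcal B=\mathbb F_q\times\mathbb Z_{n/q^5}$. Write a vertex as
$$v=(g(v),\,b(v),\,a_1(v),\dots,a_4(v)).$$
A *cell* is a set of the form $\mathcal B'\times\mathbb F_q^4$ with $\mathcal B'\subseteq\mathcal B$. The $q$ level sets of $g$ are the *groups*; call this family of cells $\mathcal Z$. Fix a linear order on $\mathbb F_q$. A vertex set is *transversal* if its vertices lie in distinct groups.

Split the vertex set into $L$ cells, called *layers*, each containing a $1/L$ fraction of every group. For $1\le j\le L$, put $N_j=2^{j+\lceil(\log_2n)/2\rceil}$, so that $\sqrt n\le N_j\le2n^{3/4}$. Choose

* a partition $\mathcal X_j$ of the whole vertex set into $N_j$ equal cells, and
* a partition $\mathcal Y_j$ of the $j$-th layer into $N_j$ equal cells,

with every cell contained in a group. This is possible since all the parameters are powers of two and $n$ is large.

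A *box* is a triple $(X,Y,Z)\in\mathcal X_j\times\mathcal Y_j\times\mathcal Z$, for some $j$, with $g(X)<g(Y)<g(Z)$. Each transversal triple, ordered by group, lies in exactly one box: the layer of its middle vertex determines $j$. In characteristic two, $g(X)+g(Y)+g(Z)$ differs from all three summands. Its rank $i\in[4]$ among these four elements is the *type* of the box.

For every box, independently choose a uniform pair $(\alpha,\theta)\in\mathbb F_q^\times\times\mathbb F_q$. A triple $(u,v,w)$ in a box of type $i$ is *good* if
$$a_i(u)+a_i(v)+\alpha\,a_i(w)=\theta.\tag{13}$$

For $k=3$, the main edges are the good triples.

For $k=4$, the main edges are the sets $\{v_1,\dots,v_4\}$ with $g(v_1)<\dots<g(v_4)$ whose four triples are all good and which satisfy
$$\sum_hg(v_h)=0,\qquad\sum_hb(v_h)=0,\qquad\sum_ha_h(v_h)=0.\tag{14}$$

*For $k=4$, every good triple lies in exactly one main edge.* To see this, let the triple have type $i$. The first equation of (14) determines the group of the missing vertex, and shows that this vertex is $v_i$. The other two equations determine $b(v_i)$ and $a_i(v_i)$. The boxes of all four triples are now fixed. For $h\ne i$, the triple omitting $v_h$ has type $h$, so its equation (13) determines $a_h(v_i)$ uniquely.

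For both values of $k$, there are therefore $\Theta(n^3/q)$ main edges, and they contribute $\sum_{e\text{ good}}F(x_e)$ to $\sum_e\Phi_k(x_e)$.

Within a box, any two vertices from different cells are completed to a good triple by exactly a $1/q$ fraction of the third cell. So the quadratic terms of $F$ have no fluctuation, and
$$\sum_{e\text{ good}}F(x_e)=\frac1q\sum_{\substack{|e|=3\\\text{transversal}}}F(x_e)+2\operatorname{Re}\Xi(x),\tag{15}$$
where
$$\Xi(x)=\sum_{\{u,v,w\}\text{ transversal}}\Big(\mathbf 1[\{u,v,w\}\text{ is good}]-\frac1q\Big)x_ux_vx_w.$$

### 5.3 Controlling the fluctuation

For $i\in[4]$, the value of $a_i$ splits each cell into $q$ equal *$i$-subcells*. Form a weighted list of all subcells, over all $i$ and $j$. Those coming from $\mathcal Z$ or from $\mathcal Y_j$ have weight $\omega_D=1$. Those coming from $\mathcal X_j$ have weight $\omega_D=1/L$. Define
$$\kappa(u,v)=\sum_D\omega_D\mathbf 1[u,v\in D],\qquad\kappa[x]=\sum_D\omega_D\Big|\sum_{v\in D}x_v\Big|^2.$$
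Then $0\le\kappa(u,v)\le12$ and $\sum_{u,v}\kappa(u,v)=O(n^2/q^2)$. Also $\kappa(u,v)=0$ if $u$ and $v$ lie in different groups.

**Lemma 11.** The pairs $(\alpha,\theta)$ can be chosen so that $|\Xi(x)|\le C\frac nq\kappa[x]$ for every colouring $x$, where $C$ is an absolute constant.

*Proof.* Let $\chi:\mathbb F_q\to\{\pm1\}$ be a nontrivial additive character. For a cell $X$, put $\hat x_i(X,t)=\sum_{v\in X}x_v\chi(ta_i(v))$. Expanding the indicator of (13) in characters gives
$$\Xi(x)=\frac1q\sum_{\text{boxes }(X,Y,Z)}\ \sum_{t\ne0}\chi(t\theta)\,\hat x_i(X,t)\,\hat x_i(Y,t)\,\hat x_i(Z,t\alpha),\tag{16}$$
where $i,\alpha,\theta$ are those of the box.

*A random matrix estimate.* Fix $i$, $j$, $t\ne0$, and a unit vector $\zeta\in\mathbb C^{\mathcal Z\times\mathbb F_q}$. Define a matrix indexed by $\mathcal X_j\times\mathcal Y_j$ by
$$R(\zeta)_{XY}=\sum_{Z:\ (X,Y,Z)\text{ is a box of type }i}\chi(t\theta)\,\zeta(Z,t\alpha).$$
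Its entries are independent and centred. They have variance at most $1/(q-1)$ and modulus at most $\sqrt q$. Thus $\|R(\zeta)\|\lesssim\sqrt{N_j/q}$, except with probability at most $CN_je^{-cN_j/q^2}$.

The unit sphere has a $\frac12$-net of size at most $5^{2q^2}$, and $R$ is linear in $\zeta$. Since $N_j\ge\sqrt n$ and $q\le\log_2n$, a union bound gives a choice of all the pairs $(\alpha,\theta)$ such that
$$\|R(\zeta)\|\lesssim\sqrt{N_j/q}\,|\zeta|\qquad\text{for all }i,\ j,\ t\ne0\text{ and }\zeta.\tag{17}$$

*Summing over scales.* Fix $i$. For a family $\mathcal C$ of equal cells, let $\rho(\mathcal C)\in[0,1]$ be the root mean square, over its $i$-subcells, of the modulus of the average of $x$ on the subcell. Put
$$A_j=\rho(\mathcal X_j),\qquad B_j=\rho(\mathcal Y_j),\qquad\sigma=\rho(\mathcal Z)/q,\qquad s_j=(qN_j)^{-1/2}.$$
The $i$-subcells contribute exactly $n^2\Psi$ to $\kappa[x]$, where
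$$\Psi=\sigma^2+\sum_js_j^2\Big(\frac{A_j^2}L+\frac{B_j^2}{L^2}\Big).$$

By Parseval's identity, the Euclidean norms of $\hat x_i$ on $\mathcal X_j\times\mathbb F_q$, $\mathcal Y_j\times\mathbb F_q$ and $\mathcal Z\times\mathbb F_q$ are, respectively,
$$\frac{nA_j}{\sqrt{N_j}},\qquad\frac{nB_j}{L\sqrt{N_j}},\qquad n\sqrt q\,\sigma.$$
By (17) and Cauchy–Schwarz in $t$, the contribution of the boxes of type $i$ to (16) has modulus at most
$$C\,\frac{n^3}q\sum_j\frac{\sqrt q}L\,\sigma s_jA_jB_j.$$
It remains to show that the last sum is $O(\Psi)$. The $s_j$ form a geometric progression with ratio $2^{-1/2}$. We split the sum into three ranges.

* If $s_j\le\sigma$, use $A_j,B_j\le1$. These terms total $O(\sqrt q\,\sigma^2/L)=O(\sigma^2)$.
* If $s_j\ge L\sigma$, use $q\le L$. The term is at most $L^{-3/2}s_j^2A_jB_j\le s_j^2(A_j^2/L+B_j^2/L^2)$.
* There are $O(\log L)$ other terms. Each is at most $s_j^2A_j^2/L+q\sigma^2/L$. Since $q\log_2L\le L$, they total $O(\Psi)$.

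Summing over the four types proves the lemma. $\square$

### 5.4 The remaining edges

Fix the choice given by Lemma 11, and let $C_0$ be a large constant. For a $k$-set $e$, let $\kappa(e)$ be the sum of $\kappa(u,v)$ over its unordered pairs. Add each non-transversal $k$-set $e$ independently with probability $\pi_1(e)+\pi_2(e)$, where
$$\pi_1(e)=\begin{cases}1/q&\text{if }k=3,\\ \mathbf 1[\sum_{v\in e}g(v)=0]/n&\text{if }k=4,\end{cases}\qquad\pi_2(e)=\frac{C_0\,\kappa(e)}{q\,n^{k-3}}.$$
These are valid probabilities for large $n$. All main edges are transversal, so the resulting hypergraph is simple. The expected number of added edges is $O(C_0n^3/q^2)$.

Fix a colouring $x$. Let $\xi$ be its average over all vertices, and $\xi_D$ its average over a subcell $D$. We bound the expectation of $\sum_e\Phi_k(x_e)$.

**The main edges and $\pi_1$.** When $k=4$, a non-transversal 4-set with $\sum g(v)=0$ has group pattern $(g,g,g',g')$, possibly with $g=g'$. All its triples are non-transversal. Each non-transversal triple lies in $n/q-O(1)$ such sets, and there are $O(n^3/q)$ non-transversal triples. So, for both values of $k$, the contribution of $\pi_1$ is
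$$\frac1q\sum_{\substack{|e|=3\\\text{non-transversal}}}F(x_e)+O(n^2/q).$$
The sum of $F$ over all triples is $\frac{n^3}6F(\xi,\xi,\xi)+O(n^2)$, and
$$F(\xi,\xi,\xi)=2\operatorname{Re}\xi^3-3|\xi|^2\le-|\xi|^2.$$
By (15) and Lemma 11, the main edges and $\pi_1$ together contribute at most
$$-\frac{n^3}{6q}|\xi|^2+2C\frac nq\kappa[x]+O(n^2/q).\tag{18}$$

**The contribution of $\pi_2$.** Since $\kappa(e)=0$ for transversal $e$, we may sum over all $k$-sets. Passing to ordered tuples and allowing repeated vertices gives
$$\sum_{|e|=k}\kappa(e)\Phi_k(x_e)=\frac{n^{k-2}}{2(k-2)!}\sum_D\omega_D|D|^2\,\Phi_k(\xi_D,\xi_D,\xi,\dots,\xi)+O(n^{k-1}).$$
On the unit disc, $F(y,y,z)\le-|y|^2+4|y||z|$. Hence, for both values of $k$,
$$\Phi_k(\xi_D,\xi_D,\xi,\dots,\xi)\le-|\xi_D|^2+16|\xi_D||\xi|\le-\tfrac12|\xi_D|^2+128|\xi|^2.$$
Since $\sum_D\omega_D|D|^2=O(n^2/q^2)$, the contribution of $\pi_2$ is at most
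$$-\frac{C_0n}{8q}\kappa[x]+O\Big(\frac{C_0n^3}{q^3}|\xi|^2+\frac{C_0n^2}q\Big).\tag{19}$$

Fix $C_0\ge16C$, and add (18) and (19). For large $n$, the coefficients of $\kappa[x]$ and $|\xi|^2$ are nonpositive. Therefore
$$\mathbb E\sum_e\Phi_k(x_e)\lesssim n^2/q\qquad\text{for every colouring }x.$$

**Concentration.** For fixed $x$, the random part of this sum consists of independent bounded terms with total variance $O(n^3/q^2)$. By Bernstein's inequality, it exceeds its mean by $C'n^2/q$ with probability at most $4^{-n}$, if the constant $C'$ is large. A union bound over the $3^n$ colourings shows that $\operatorname{sp}_3=O(n^2/q)$ with probability $1-o(1)$.

By Markov's inequality, the number of added edges is at most $n^3/q$ with probability $1-o(1)$. So $m=\Theta(n^3/q)$, and Proposition 10 follows. $\square$
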